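\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\stab}{\mathrm{stab}}
\newcommand{\Co}{\mathrm{Coends}}
\title{Relative ends of arbitrary groups and\\ tight actions on quasi-median graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Genevois showed that the numbers of relative ends and of coends of a subgroup $H$ in a finitely generated group $G$ can be read from actions on quasi-median graphs. We prove that this holds for every group, also when hyperplanes delimit infinitely many sectors, and we classify the actions involved. We then show that the actions can be chosen tight. With at least three sectors, this means that the graph is the smallest possible one, and that two hyperplanes are transverse only if the corresponding partitions of $G$ cross. Tight actions exist when $G$ and $H$ are finitely generated and, without any finiteness assumption, when $H\backslash G$ has no cusp, for instance when $H$ is not co-amenable. Examples show that they do not exist in general.
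\end{abstract}

\tableofcontents

\section{Introduction}

Stallings' theorem has led to two ways of counting the ends of a group $G$ relative to a subgroup $H$: the number of relative ends $e(G,H)$ of Houghton and Scott \cite{Hou,Sco77}, and the number of coends $\tilde e(G,H)$ of Kropholler and Roller \cite{KR}. Sageev \cite{Sag} translated the inequality $e(G,H)\geq 2$ into an action on a median graph, and this translation does not require finite generation \cite{NR,Rol,Cor}. Recently, Genevois \cite[Theorem~1.1]{Gen26} proved that, if $G$ is finitely generated, the values of both invariants are detected by actions on quasi-median graphs, where a hyperplane may delimit more than two sectors.

We keep his terminology. An action on a quasi-median graph is \emph{convex-minimal} if it preserves no non-empty proper convex subgraph. It is \emph{$H$-monohyp} if moreover it has unbounded orbits, it is transitive on hyperplanes, and $H$ is the stabiliser of some hyperplane $J$. We regard $J$ as part of the data. We say that $J$, or the action, has \emph{type $(p,q)$} if $J$ delimits at least $q$ sectors, falling into at least $p$ orbits under its stabiliser.

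Genevois' theorem raises three questions. Is finite generation needed? Which actions occur? Is there a best one among them? Our main result follows. In it, both invariants take their values in $0<1<\cdots<\omega<\infty$. The value $\omega$ means that $G$ can be cut into arbitrarily many pieces, and $\infty$ that it can be cut into infinitely many pieces at once (Definition~\ref{def:Ends}).

\begin{thm}\label{thm:Main}
Let $H$ be a subgroup of an arbitrary group $G$. Let $p\geq 1$ and $q\geq 2$ be integers or $\infty$. The following are equivalent:
\begin{itemize}
\item[(i)] $e(G,H)\geq p$ and $\tilde e(G,H)\geq q$;
\item[(ii)] $H$ has infinite index, and it is the stabiliser of a hyperplane of type $(p,q)$ for some convex-minimal action of $G$ on a quasi-median graph;
\item[(iii)] $G$ has an $H$-monohyp action of type $(p,q)$ on a quasi-median graph;
\item[(iv)] $G$ has an $H$-monohyp action of type $(p,q)$ on a Hamming graph.
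\end{itemize}
If $(G,H)$ has no cusp, or if $G$ and $H$ are finitely generated, they are also equivalent to:
\begin{itemize}
\item[(v)] $G$ has a tight $H$-monohyp action of type $(p,q)$ on a quasi-median graph.
\end{itemize}
\end{thm}

Cusps and tightness are defined below. The range of $q$ is optimal, in the sense that the analogous statement for uncountable cardinals is false (Proposition~\ref{prop:Uncountable}). The statement in \cite{Gen26} also allows $q=\omega$, but the correct threshold for infinitely many sectors is $\infty$, which is denoted by $\omega+1$ there. Indeed, $\tilde e(F_2,\{1\})=\omega$, whereas the next theorem and the compactness of the Cantor set show that, in a $\{1\}$-monohyp action of $F_2$, a hyperplane delimits finitely many sectors.

The actions are classified by \emph{admissible colourings}. These are the $H$-equivariant maps $f$ from $G$ to an $H$-set of at least two colours that are almost invariant under right translations and have $H$-infinite fibres. Two of them are \emph{equivalent} if they agree outside an $H$-finite set, up to an equivariant bijection between the colours. To each $f$ we associate a Hamming graph $\Ham(f)$ with an action of $G$. A \emph{model} of $f$ is a non-empty, $G$-invariant, isometrically embedded quasi-median subgraph of $\Ham(f)$.

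\begin{thm}\label{thm:Class}
Let $H$ be a subgroup of an arbitrary group $G$.
\begin{itemize}
\item[(a)] The map $f\mapsto\Ham(f)$ induces a bijection from the equivalence classes of admissible colourings to the isomorphism classes of $H$-monohyp actions on Hamming graphs. The colours correspond to the sectors delimited by $J$.
\item[(b)] Up to isomorphism, the $H$-monohyp actions on quasi-median graphs are exactly the models of admissible colourings.
\item[(c)] If $G$ is finitely generated, the classes in (a) correspond bijectively to the $H$-invariant partitions of the space of coends into at least two non-empty open sets, the colours being the pieces.
\end{itemize}
\end{thm}

The Hamming graph is the largest model, and it is infinite-dimensional. The harder problem is to find a smallest one. Consider an $H$-monohyp action with a base vertex $o$. A \emph{cosector} is the complement of a sector. A \emph{corner} of two distinct hyperplanes $K,L$ is a pair $\{U,V\}$ made of a cosector of $K$ and a cosector of $L$. It is \emph{shallow} if $\{g\in G\mid go\in U\cap V\}$ is covered by finitely many right cosets of $\stab(K)$ together with finitely many right cosets of $\stab(L)$.

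\begin{definition}
Two distinct hyperplanes \emph{cross} if they have no shallow corner. They are \emph{nested} if they have exactly one, and \emph{parallel} otherwise. The action is \emph{tight} if no two nested hyperplanes are transverse.
\end{definition}

Parallel hyperplanes can only occur when there are exactly two sectors (Lemma~\ref{lem:Closed}).

\begin{definition}
For a finite set $T\subset G$ and for $F\subset H\backslash G$, let $\partial_T(F)$ be the number of pairs $(x,t)\in F\times T$ with $xt\notin F$. The pair $(G,H)$ \emph{has a cusp} if, for every finite $T\subset G$, there are finite sets $F_1\subsetneq F_2\subsetneq\cdots$ in $H\backslash G$ with $\sup_n\partial_T(F_n)<\infty$.
\end{definition}

For finitely generated $G$, one should picture an end of the Schreier graph shaped like a thin tube. A cusp provides F{\o}lner sets, so there is none if $H$ is not co-amenable in $G$.

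\begin{thm}\label{thm:Tight}
Let $H$ be a subgroup of an arbitrary group $G$, and $f$ an admissible colouring.
\begin{itemize}
\item[(a)] Crossing hyperplanes are transverse in every model of $f$. Given finitely many nested pairs, there is a model in which none of them is transverse.
\item[(b)] If $(G,H)$ has no cusp, or if $G$ and $H$ are finitely generated, then $f$ has a tight model.
\item[(c)] If $f$ has at least three colours, a model is tight if and only if it is contained in every model. In such a model, two hyperplanes are transverse if and only if they cross.
\end{itemize}
\end{thm}

Thus, with at least three colours and under either assumption in (b), the least cubical dimension of a model is the supremum of the sizes of the finite families of pairwise crossing hyperplanes. One would like (b) to hold unconditionally, but this is false. It fails for a finitely generated $G$ with infinitely generated $H$, and for an infinitely generated $G$ with trivial $H$ (Proposition~\ref{prop:NoTight}).

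\begin{cor}\label{cor:Main}
Let $H$ be a subgroup of an arbitrary group $G$.
\begin{itemize}
\item[(a)] If $2\leq\tilde e(G,H)<\omega$, there is a unique $H$-monohyp action on a Hamming graph such that $J$ delimits exactly $\tilde e(G,H)$ sectors. These form exactly $e(G,H)$ orbits under $H$.
\item[(b)] If $3\leq \tilde e(G,H)<\omega$ and one of the assumptions of Theorem~\ref{thm:Tight}(b) holds, there is a unique tight $H$-monohyp action with $\tilde e(G,H)$ sectors. It embeds equivariantly and isometrically into every $H$-monohyp action with that many sectors.
\item[(c)] If $\tilde e(G,H)\geq2$, then $e(G,H')\geq 2$ for some $H'\leq H$.
\item[(d)] If $(G,H)$ has no cusp and the hyperplanes of some $H$-monohyp action are pairwise nested, then $G$ splits non-trivially over the stabiliser of each sector.
\end{itemize}
\end{cor}

Item (c) is proved in \cite{Gen26} for finitely generated groups. Item (d) is an analogue of the theorem of Scott and Swarup on almost invariant sets with zero self-intersection \cite{SS00}, in which $G$ and $H$ are finitely generated.

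The closest predecessor of Theorem~\ref{thm:Tight} is the minimal cubing of Niblo, Sageev, Scott and Swarup \cite{NSSS}. It essentially gives (b) for two colours when $G$ and $H$ are finitely generated. It also handles several orbits of hyperplanes and parallel pairs, which we do not attempt. Its construction relies on the finite generation of $H$. There are extensions to splittings of arbitrary groups \cite{Las} and to relatively finitely generated groups \cite{SS25}; see also \cite{HT} for a related simplification of cocompact actions.

\paragraph{About the proofs.} To deduce (i) from (ii) in Theorem~\ref{thm:Main}, one has to show that an orbit goes deep into every sector. This is the purpose of the graph of prisms in \cite{Gen26}. We use instead a majority vote between three vertices, which does not need transitivity on hyperplanes. For the converse, convex-minimal subgraphs are no longer guaranteed to exist, so we construct an admissible colouring directly.

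Tight models are obtained by deleting shallow corners from $\Ham(f)$. The difficulty is to show that some vertex survives. For finitely many orbits of corners, this follows from the submodularity of cuts in a directed graph, a tool familiar from \cite{Ber,DD}. In the absence of cusps, we shrink each cosector until every further finite shrinking increases its boundary. This property passes to covers, and two sets that have it cannot have a finite non-empty intersection. The argument is inspired by the theory of least area surfaces \cite{FHS}.

\paragraph{Plan of the article.} Section~\ref{s:Prel} contains the background. We pass from actions to colourings in Section~\ref{s:FromQM}, and back in Section~\ref{s:FromCol}. Tight models are constructed in Section~\ref{s:Tight}. The statements above are deduced in Section~\ref{s:Proofs}, and Section~\ref{s:Examples} gives the counterexamples.

\section{Preliminaries}\label{s:Prel}

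\subsection{Quasi-median graphs}

A connected graph is \emph{quasi-median} if it has no induced $K_{2,3}$, no induced $K_4$ minus an edge, and if it is \emph{weakly modular}. The last condition means the following. Suppose that $x\neq y$ lie at the same distance $n$ from a vertex $o$, and that they are adjacent or have a common neighbour at distance $n+1$ from $o$. Then they have a common neighbour at distance $n-1$ from $o$.

\emph{Hyperplanes} are the classes of the equivalence relation on edges generated by lying in a common triangle and being opposite in a $4$-cycle. The \emph{sectors} of a hyperplane $K$ are the components left after removing its edges. Its \emph{carrier} $N(K)$ is the subgraph induced by the endpoints of these edges. Two hyperplanes are \emph{transverse} if they contain the two pairs of opposite edges of an induced $4$-cycle. The \emph{cubical dimension} is the supremum of the sizes of finite families of pairwise transverse hyperplanes. A subgraph $Y$ is \emph{gated} if every vertex $x$ has a \emph{gate} in $Y$, that is, a vertex of $Y$ lying on a geodesic from $x$ to each vertex of $Y$.

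A \emph{Hamming graph} is a component of a Cartesian product of complete graphs. It is quasi-median. Its hyperplanes correspond to the non-trivial factors and are pairwise transverse, and its sectors are obtained by fixing one coordinate.

\begin{thm}[{\cite[Section~2]{Gen17}; see also \cite[Section~2.1]{Gen26}}]\label{thm:Facts}
In a quasi-median graph:
\begin{enumerate}
\item The distance between two vertices is the number of hyperplanes separating them, and a geodesic crosses no hyperplane twice.
\item Sectors are gated. Finitely many pairwise intersecting gated subgraphs have a non-empty gated intersection. A hyperplane separating a vertex from its gate in a gated subgraph $Y$ separates it from $Y$.
\item The carrier of a hyperplane $K$ is a product $C\times F$ of a clique and a connected graph, and $K$ consists of the edges of the cliques $C\times\{v\}$. Each of these cliques has exactly one vertex in each sector of $K$, and lies in every gated subgraph containing one of its edges.
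\item Cosectors are convex, and every convex subgraph is an intersection of cosectors.
\item A group acting with bounded orbits preserves a prism, that is, a product of finitely many cliques.
\end{enumerate}
\end{thm}

The next three lemmas are routine consequences; compare \cite{BHM} and \cite[Section~6]{Gen26}.

\begin{lemma}\label{lem:Two}
Let $K\neq L$ be hyperplanes of a quasi-median graph $X$. If they are transverse, every sector of $K$ meets every sector of $L$. Otherwise, there are sectors $A$ of $K$ and $B$ of $L$ covering the vertices of $X$, such that $A$ meets every sector of $L$ and $B$ meets every sector of $K$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:Facts}(3), a sector containing an edge of a hyperplane meets all the sectors of that hyperplane. If $K,L$ are transverse, two sectors of $K$ contain an edge of $L$. Every sector of $L$ meets both of them, so it contains an edge of $K$ and meets all the sectors of $K$.

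Otherwise, the product $N(L)$ contains no edge of $K$, so it lies in a sector $A$ of $K$. Likewise $N(K)$ lies in a sector $B$ of $L$. A sector of $L$ other than $B$ contains no edge of $K$ and meets $N(L)$, so it lies in $A$.
\end{proof}

\begin{lemma}\label{lem:Selector}
For each hyperplane $K$ of a quasi-median graph $X$, select a sector $s(K)$. Assume that some vertex $x$ lies in all but finitely many of them. Assume also that, whenever two sectors of distinct hyperplanes cover the vertices of $X$, one of the two is selected. Then some vertex lies in every $s(K)$.
\end{lemma}

\begin{proof}
The selected sectors pairwise intersect by Lemma~\ref{lem:Two}. Let $I$ be the intersection of those missing $x$, and let $y$ be the gate of $x$ in $I$. If $x\in s(K)$, then $K$ does not separate $x$ from $I$, because $s(K)$ meets $I$. So it does not separate $x$ from $y$, and $y\in s(K)$.
\end{proof}

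\begin{lemma}\label{lem:Sub}
Let $Y$ be an isometrically embedded quasi-median subgraph of a quasi-median graph $X$. If $Y$ meets every sector of $X$, then intersecting with $Y$ identifies the hyperplanes and sectors of $X$ with those of $Y$.
\end{lemma}

\begin{proof}
Each hyperplane of $Y$ lies in a hyperplane of $X$, and each hyperplane of $X$ contains an edge of $Y$. By Lemma~\ref{lem:Two}, two distinct hyperplanes of $Y$ separate a common pair of vertices. A geodesic of $Y$ between these is a geodesic of $X$, so our two hyperplanes lie in distinct hyperplanes of $X$. Finally, the sectors of $X$ are convex, so their intersections with $Y$ are connected.
\end{proof}

\subsection{Relative numbers of ends}

From now on, $G$ is a group and $H$ a subgroup. A subset of $G$ is \emph{$H$-finite} if it is covered by finitely many cosets $Hx$, and \emph{$H$-infinite} otherwise. A \emph{colouring} is a map $f\colon G\to\Sigma$. It is \emph{deep} if $f^{-1}(\sigma)$ is $H$-infinite for every $\sigma\in\Sigma$. It is \emph{almost invariant} if
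$$D_f(g):=\{x\in G\mid f(xg)\neq f(x)\}$$
is $H$-finite for every $g\in G$. Changing $f$ on an $H$-finite set affects neither property. A deep almost invariant colouring is \emph{admissible} if $\Sigma$ is an $H$-set with at least two elements and $f(hx)=hf(x)$ for all $h\in H$ and $x\in G$. The stabiliser of a colour $\sigma$ is denoted by $H_\sigma$.

\begin{definition}\label{def:Ends}
If some deep almost invariant colouring has infinitely many colours, set $\tilde e(G,H):=\infty$. Otherwise, $\tilde e(G,H)\in\{0,1,\ldots,\omega\}$ is the supremum of the numbers of colours of such colourings. We define $e(G,H)$ in the same way, using only colourings that are constant on each coset $Hx$.
\end{definition}

The classical invariants are the dimensions over $\mathbb Z/2$ of two Boolean algebras of almost invariant sets. A Boolean algebra has dimension at least $n$ exactly when it has $n$ pairwise disjoint non-zero elements. So our definition agrees with the classical one, except that it distinguishes two infinite values. For finitely generated groups it agrees with \cite{Gen26}; see Section~\ref{s:FG}.

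\section{From quasi-median graphs}\label{s:FromQM}

Let $G$ act on a quasi-median graph $X$, let $J$ be a hyperplane with stabiliser $H$, and let $\Sigma$ be the $H$-set of its sectors. For a vertex $o$, define $f_o\colon G\to\Sigma$ by letting $f_o(g)$ be the sector containing $go$. This map is $H$-equivariant, and
\begin{equation}\label{eq:Orbit}
f_{go}(x)=f_o(xg),\qquad f_o(x)\neq f_{o'}(x)\iff x^{-1}J\text{ separates }o\text{ and }o'.
\end{equation}
Hence $f_o$ and $f_{o'}$ differ on at most $d(o,o')$ cosets $Hx$, with equality if $G$ is transitive on hyperplanes. In particular, $f_o$ is almost invariant.

\begin{prop}\label{prop:Deep}
If the action is convex-minimal and $H$ has infinite index, then $f_o$ is admissible.
\end{prop}

\begin{proof}
Suppose that $f_o^{-1}(S)$ is $H$-finite for some $S\in\Sigma$. For a vertex $x$, let $\mathcal F(x)$ be the set of hyperplanes delimiting a translate of $S$ that contains $x$. Then $\mathcal F(o)=\{g^{-1}J\mid go\in S\}$ is finite, and $\mathcal F(go)=g\mathcal F(o)$.

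By Neumann's lemma \cite{Neu}, a group is not a finite union of cosets of subgroups of infinite index. So any finite subset of the infinite orbit $G\cdot J$ can be translated off any other. We therefore find $x_1,x_2,x_3\in G\cdot o$ such that the sets $\mathcal F(x_i)$ are pairwise disjoint.

For a hyperplane $K$, let $s(K)$ be the sector containing at least two of the $x_i$, if there is one. Otherwise, let $s(K)$ be a sector that contains one of them and is not a translate of $S$. The disjointness of the $\mathcal F(x_i)$ shows that the latter choice is possible, and that $s(K)$ is not a translate of $S$ in the former case either.

The vertex $x_1$ lies in all but finitely many $s(K)$. If two sectors cover $X$, one of them contains two of the $x_i$ and is selected. By Lemma~\ref{lem:Selector}, some vertex lies in every $s(K)$, hence in no translate of $S$. So $\bigcap_{g\in G}gS^c$ is a non-empty proper invariant convex subgraph, a contradiction.
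\end{proof}

\section{From colourings}\label{s:FromCol}

\subsection{Making a colouring equivariant}

\begin{prop}\label{prop:Equivariant}
Let $p,q$ be as in Theorem~\ref{thm:Main}. If $e(G,H)\geq p$ and $\tilde e(G,H)\geq q$, there is an admissible colouring with at least $q$ colours and at least $p$ $H$-orbits of colours.
\end{prop}

\begin{proof}
Let $\alpha$ and $\beta$ be deep almost invariant colourings with at least $p$ and $q$ colours respectively, with $\alpha$ constant on each coset $Hx$. Write $x\approx y$ if $\alpha(x)=\alpha(y)$ and $\beta(hx)=\beta(hy)$ for all $h\in H$. The group $H$ acts on the set $P$ of equivalence classes, and the quotient map $\phi\colon G\to P$ is equivariant. It is almost invariant, because $D_\phi(g)\subset D_\alpha(g)\cup HD_\beta(g)$.

Assume first that $H\backslash P$ is infinite. Choose a map $H\backslash P\to\mathbb N$ all of whose fibres are infinite. The composite $G\to\mathbb N$ is almost invariant, and each of its fibres is a union of infinitely many cosets $Hx$. It is thus admissible for the trivial action on $\mathbb N$, with infinitely many orbits of colours.

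Assume now that $H\backslash P$ is finite. Let $\Sigma\subset P$ be the set of $H$-infinite classes. The union $E$ of the other classes is $H$-invariant and $H$-finite. Each fibre of $\alpha$ or $\beta$ is an $H$-infinite union of classes, so it contains a class from $\Sigma$. Hence $\Sigma$ has at least $q$ elements and at least $p$ orbits. Fix $\sigma\in\Sigma$, write $E=Hx_1\sqcup\cdots\sqcup Hx_n$, and redefine $\phi$ on $E$ by $hx_i\mapsto h\sigma$. The result is an admissible colouring $G\to\Sigma$.
\end{proof}

\subsection{The Hamming graph and its models}

Let $f\colon G\to\Sigma$ be admissible. Our graph is an equivariant version of the almost equality classes of \cite{DD}; for commensurated subsets, compare \cite{Cor}.

\begin{definition}
The vertices of $\Ham(f)$ are the $H$-equivariant maps $u\colon G\to\Sigma$ that agree with $f$ outside an $H$-finite set. Two vertices are adjacent if they differ on exactly one coset $Hx$. The group $G$ acts by $(gu)(x):=u(xg)$.
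\end{definition}

The action is well defined because $f$ is almost invariant. An equivariant map can be prescribed freely on a set of coset representatives, so $\Ham(f)$ is a Hamming graph with one hyperplane for each coset $Hx$. An element $g$ sends the hyperplane of $Hx$ to that of $Hxg^{-1}$. So the hyperplanes form a single infinite orbit, and the hyperplane $J$ of the trivial coset has stabiliser $H$. Its sectors are the sets $S_\sigma:=\{u\mid u(1)=\sigma\}$, with $hS_\sigma=S_{h\sigma}$, and
\begin{equation}\label{eq:Ham}
gu\in S_\sigma\iff u(g)=\sigma.
\end{equation}
Every vertex $u$ is a deep colouring, so every orbit meets every sector. By Lemma~\ref{lem:Sub}, we may identify the hyperplanes and sectors of any model with those of $\Ham(f)$.

\begin{prop}\label{prop:Models}
The action on each model of $f$ is $H$-monohyp. Conversely, for every $H$-monohyp action on a quasi-median graph $X$ and every vertex $o$, the map $x\mapsto f_x$ is an equivariant isomorphism from $X$ onto a model of the admissible colouring $f_o$.
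\end{prop}

\begin{proof}
A model has a single orbit of hyperplanes, and $\stab(J)=H$. A proper convex subgraph misses some sector by Theorem~\ref{thm:Facts}(4), so it contains no orbit. This gives convex-minimality. If the orbits were bounded, $G$ would preserve a prism. The hyperplanes crossing it would form a finite invariant set, so there would be none, and $G$ would fix a vertex. This is impossible, since every orbit meets two disjoint sectors.

Conversely, $X$ is unbounded, so it has infinitely many hyperplanes and $H$ has infinite index. Then $f_o$ is admissible by Proposition~\ref{prop:Deep}, and $x\mapsto f_x$ is an equivariant isometric embedding by (\ref{eq:Orbit}).
\end{proof}

We say that a corner $\{U,V\}$ of $\Ham(f)$ \emph{contains} the vertices of $U\cap V$. A subgraph \emph{avoids} the corner if it has none of these vertices. By Lemma~\ref{lem:Two}, two hyperplanes are not transverse in a model if and only if the model avoids one of their corners.

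\begin{lemma}\label{lem:Determined}
Let $Y$ be a model and $u$ a vertex of $\Ham(f)$. If $u$ is contained in no corner avoided by $Y$, then $u\in Y$.
\end{lemma}

\begin{proof}
Select in $Y$ the traces of the sectors containing $u$. The assumptions of Lemma~\ref{lem:Selector} hold. So some vertex of $Y$ is separated from $u$ by no hyperplane.
\end{proof}

\subsection{Finitely generated groups}\label{s:FG}

In this subsection, $G$ is finitely generated and identified with a Cayley graph. Let $H^{+r}$ be the $r$-neighbourhood of $H$, and let $\mathcal D_r$ be the set of $H$-infinite components of its complement. The \emph{space of coends} $\Co(G,H)$ is the inverse limit of the discrete $H$-sets $\mathcal D_r$.

Every component is adjacent to $H^{+r}$, so there are finitely many $H$-orbits of components. Hence the union of the members of $\mathcal D_r$ has $H$-finite complement. It follows that the maps $\mathcal D_{r+1}\to\mathcal D_r$ are onto, and therefore so are the maps $\Co(G,H)\to\mathcal D_r$.

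A colouring $f$ is almost invariant if and only if, for some $r$, it is constant on each member of $\mathcal D_r$. In one direction, choose $r$ so that $H^{+r}$ contains $D_f(t)$ for every generator $t$. In the other, $D_f(g)$ lies within bounded distance of the complement of the union of the members of $\mathcal D_r$. In particular, $\tilde e(G,H)=\infty$ exactly when some $\mathcal D_r$ is infinite, which is the value $\omega+1$ of \cite{Gen26}.

Thus an almost invariant colouring $f$ induces a locally constant map $\bar f\colon\Co(G,H)\to\Sigma$. This map is onto if and only if $f$ is deep. Two colourings induce the same map if and only if they agree outside an $H$-finite set.

\begin{prop}\label{prop:Coends}
Every locally constant $H$-equivariant map $\phi\colon\Co(G,H)\to\Sigma$ onto an $H$-set with at least two elements is induced by an admissible colouring.
\end{prop}

\begin{proof}
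Call $C\in\mathcal D_r$ \emph{mixed} if $\phi$ is not constant on the coends over $C$. This property is preserved by $H$ and by the maps $\mathcal D_{r+1}\to\mathcal D_r$. Suppose that there are mixed components for all $r$. The sets $H\backslash\mathcal D_r$ are finite, so K\"onig's lemma gives a compatible sequence of orbits $O_r$ of mixed components. Each member of $O_r$ contains a member of $O_{r+1}$. So we obtain a coend $C_0\supset C_1\supset\cdots$ with every $C_r$ mixed, and $\phi$ is not locally constant there.

Hence $\phi$ factors through some $\mathcal D_r$. Colour the members of $\mathcal D_r$ accordingly, and extend equivariantly to the finitely many remaining cosets.
\end{proof}

\section{Tight models}\label{s:Tight}

In this section, $G$ is arbitrary and $f\colon G\to\Sigma$ is a fixed admissible colouring. Hyperplanes, sectors and corners are those of $\Ham(f)$.

\subsection{Shallow corners}

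For a hyperplane $K$, we shorten $\stab(K)$-finite to \emph{$K$-finite}. Thus $E\subset G$ is $K$-finite if and only if $\{g^{-1}K\mid g\in E\}$ is finite. For a union $U$ of sectors of $K$, set
$$[U]:=\{g\in G\mid gf\in U\}.$$
If $U$ is non-empty, then $[U]$ is $K$-infinite by (\ref{eq:Ham}). A corner $\{U,V\}$ of $K,L$ is shallow if $[U]\cap[V]$ is the union of a $K$-finite set and an $L$-finite set. This notion is $G$-invariant. It does not depend on the base vertex $f$, since another choice changes $[U]$ by a $K$-finite set and $[V]$ by an $L$-finite set. In particular, \emph{a corner avoided by a model is shallow}.

The next two lemmas extend the symmetry of crossing \cite{Sco98} and the transitivity of almost inclusion \cite{SS00} to our setting.

\begin{lemma}\label{lem:Sym}
Let $\{U,V\}$ be a shallow corner, with $U$ a cosector of $K$ and $V$ a cosector of $L$. Every $K$-finite subset of $[V]$ is $L$-finite. Consequently, $[U]\cap[V]$ is both $K$-finite and $L$-finite.
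\end{lemma}

\begin{proof}
Write $[U]\cap[V]\subset E\cup E'$, where $E$ is a finite union of right cosets of $\stab(K)$ and $E'$ is $L$-finite. Fix $x\in G$. We must show that $\stab(K)x\cap[V]$ is $L$-finite.

Since $f$ is deep, there are $t_1,t_2\in G$ such that $xt_1,xt_2\notin E$ and such that $K$ separates $xt_1f$ from $xt_2f$. The same is then true with $x$ replaced by any $y\in\stab(K)x$. So $yt_i\in[U]\setminus E$ for some $i$. Assume moreover that $y\in[V]$. If $yt_i\in[V]$, then $y\in E't_i^{-1}$. Otherwise, $y^{-1}L$ is one of the finitely many hyperplanes separating $f$ from $t_if$. In both cases, $y$ lies in an $L$-finite set that does not depend on $y$.

The last assertion follows from the first and its symmetric version.
\end{proof}

Let $\mathcal N$ be the set of shallow corners of nested pairs of hyperplanes. Call two corners $\{U,V\}$ and $\{V',W\}$ \emph{composable} if $V$ and $V'$ are distinct cosectors of the same hyperplane, and call $\{U,W\}$ their \emph{composite}.

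\begin{lemma}\label{lem:Closed}
If two hyperplanes are parallel, then $|\Sigma|=2$ and their shallow corners have the form $\{U,V\}$ and $\{U^c,V^c\}$. The composite of two composable corners of $\mathcal N$ belongs to $\mathcal N$.
\end{lemma}

\begin{proof}
Let $\{U,V\}$ and $\{V',W\}$ be composable shallow corners, and let $K,L,M$ be the hyperplanes of $U,V,W$. Since $V\cup V'$ contains all the vertices,
$$[U]\cap[W]\subset([U]\cap[V])\cup([V']\cap[W]).$$
By Lemma~\ref{lem:Sym}, the left-hand side is $L$-finite. It lies in $[U]$, so the same lemma gives:
\begin{equation}\label{eq:Comp}
[U]\cap[W]\text{ is $K$-finite.}
\end{equation}
If $K=M$, this forces $U\cap W=\emptyset$, so that $|\Sigma|=2$, $W=U^c$ and $V'=V^c$. Two distinct corners of the same pair of hyperplanes are always composable, so the first assertion follows.

Now assume that both corners lie in $\mathcal N$. Then $K\neq M$, since $K,L$ have only one shallow corner. By (\ref{eq:Comp}), the corner $\{U,W\}$ is shallow. If $K,M$ were parallel, $\{W^c,U^c\}$ would be a shallow corner. Composing it with $\{V',W\}$ would give a second shallow corner $\{U^c,V'\}$ of $K,L$. So $K,M$ are nested.
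\end{proof}

\begin{lemma}\label{lem:FiniteOrbit}
Each $G$-orbit in $\mathcal N$ has only finitely many corners containing $f$.
\end{lemma}

\begin{proof}
Let $\{U,V\}\in\mathcal N$ be a corner of $K,L$. Its translate by $g^{-1}$ contains $f$ if and only if $g\in[U]\cap[V]$. By Lemma~\ref{lem:Sym}, this leaves finitely many possibilities for the nested pair $(g^{-1}K,g^{-1}L)$, and a nested pair determines its shallow corner.
\end{proof}

\subsection{Deleting corners}

Call $\mathcal C\subset\mathcal N$ \emph{closed} if it is $G$-invariant and stable under composites. Let $X(\mathcal C)$ be the subgraph of $\Ham(f)$ induced by the vertices contained in no corner of $\mathcal C$. We say that a set $\mathcal F$ of hyperplanes \emph{controls $\mathcal C$ at a vertex $u$} if every corner of $\mathcal C$ containing $u$ has at least one of its two hyperplanes in $\mathcal F$. The following proposition adapts the construction of \cite{NSSS}.

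\begin{prop}\label{prop:Delete}
Let $\mathcal C$ be closed. Then $X(\mathcal C)$ is a model if and only if some finite set of hyperplanes controls $\mathcal C$ at $f$.
\end{prop}

\begin{proof}
If $X(\mathcal C)$ has a vertex $u$, the hyperplanes separating $u$ from $f$ control $\mathcal C$ at $f$. For the converse, note that $X(\mathcal C)$ is $G$-invariant.

\begin{claim}
The graph $X(\mathcal C)$ is not empty.
\end{claim}

Suppose that a finite set $\mathcal F$ controls $\mathcal C$ at $u$, and let $L\in\mathcal F$. Call a cosector $V$ of $L$ \emph{forbidden} if $\{U,V\}\in\mathcal C$ for some cosector $U\ni u$ of a hyperplane outside $\mathcal F$. Two distinct forbidden cosectors would yield a composite corner in $\mathcal C$ that contains $u$ and has no hyperplane in $\mathcal F$. So at most one cosector is forbidden. By changing at most the $L$-coordinate of $u$, we obtain a vertex $u'$ in no forbidden cosector.

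Consider a corner of $\mathcal C$ containing $u'$ with no hyperplane in $\mathcal F\setminus\{L\}$. If it does not involve $L$, it contains $u$, which is excluded. If it does, its cosector of $L$ is forbidden, which is excluded too. So $\mathcal F\setminus\{L\}$ controls $\mathcal C$ at $u'$. The claim follows by induction.

\begin{claim}
The graph $X(\mathcal C)$ is isometrically embedded in $\Ham(f)$.
\end{claim}

Let $u\neq v$ be vertices of $X(\mathcal C)$. For each hyperplane $K$ separating them, let $U_K$ be its cosector missing $u$ and $V_K$ its cosector missing $v$. Write $K\prec L$ if $\{U_K,V_L\}\in\mathcal C$. This relation is irreflexive, and it is transitive because $V_L\neq U_L$ and $\mathcal C$ is closed. Take a maximal $K$, and let $u'$ be obtained from $u$ by replacing its $K$-coordinate with that of $v$.

Suppose that a corner of $\mathcal C$ contains $u'$. It does not contain $u$, so it has the form $\{U_K,V\}$, where $V\ni u$ is a cosector of some $L\neq K$. As $v\in U_K$, we have $v\notin V$. Hence $L$ separates $u$ from $v$ and $V=V_L$, contradicting maximality. So $u'$ is a neighbour of $u$ in $X(\mathcal C)$ closer to $v$, and the claim follows by induction.

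It remains to check that $X(\mathcal C)$ is quasi-median. It is an induced subgraph of $\Ham(f)$, so only weak modularity is in question. Let $o,x,y\in X(\mathcal C)$ be as in its definition, and let $w$ be the common neighbour provided in $\Ham(f)$. A sector containing two of $o,x,y$ contains $w$: this follows from convexity if one of the two is $o$, and from looking at coordinates otherwise. For $\{U,V\}\in\mathcal C$, one of the sectors $U^c,V^c$ contains two of $o,x,y$. So it contains $w$, and $w\in X(\mathcal C)$.
\end{proof}

A model is tight exactly when it avoids every corner of $\mathcal N$. Thus $f$ has a tight model if and only if a finite set controls $\mathcal N$ at $f$, and in that case $X(\mathcal N)$ is one.

\subsection{Finitely many orbits of corners}

\begin{prop}\label{prop:Finite}
Every union $\mathcal C_0$ of finitely many $G$-orbits in $\mathcal N$ is avoided by some model.
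\end{prop}

\begin{proof}
Define a $G$-invariant directed graph on the set of all cosectors. There is an arrow $U\to W$ whenever $\{U,V\}\in\mathcal C_0$ for some cosector $V\neq W$ of the same hyperplane as $W$. For a set $\mathcal A$ of cosectors, let $c(\mathcal A)$ be the number of arrows from $\mathcal A$ to its complement.

Let $\mathcal A_0$ be the set of cosectors containing $f$. Then $|\mathcal A_0\triangle g\mathcal A_0|=2d(f,gf)$ is finite for every $g$. If an arrow $U\to W$ leaves $\mathcal A_0$, the corresponding corner $\{U,V\}$ contains $f$, and $W$ is the unique cosector of its hyperplane that misses $f$. So $c(\mathcal A_0)$ is finite by Lemma~\ref{lem:FiniteOrbit}.

Among the sets $\mathcal A$ with $\mathcal A\triangle\mathcal A_0$ finite, choose one minimising $c$. Let $\mathcal F$ be the finite set of hyperplanes of the cosectors in $\mathcal A\triangle\mathcal A_0$.

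\begin{claim}\label{claim:Zero}
No arrow leaves $\mathcal A$.
\end{claim}

Suppose that $U\to W$ does. Let $\{U,V\}\in\mathcal C_0$ be the corresponding corner, and $K,L$ its hyperplanes. We first check that $[W]\setminus[U]$ is not the union of a $K$-finite set and an $L$-finite set. If $|\Sigma|=2$, this set is $[U^c]\cap[V^c]$, and $K,L$ are not parallel. If $|\Sigma|\geq3$, then $V\cap W$ contains a sector $S$ of $L$, and
$$[S]\subset([U]\cap[V])\cup([W]\setminus[U]).$$
If our assertion failed, the subset $[S]$ of $[V]$ would be $L$-finite by Lemma~\ref{lem:Sym}, which it is not.

So there is $g\in[W]\setminus[U]$ with $g^{-1}K\notin\mathcal F$ and $g^{-1}L\notin\mathcal F$. Then $W\in g\mathcal A$ and $U\notin g\mathcal A$. In the inequality
$$c(\mathcal A\cap g\mathcal A)+c(\mathcal A\cup g\mathcal A)\leq c(\mathcal A)+c(g\mathcal A)=2c(\mathcal A),$$
each arrow contributes no more to the left than to the right. Our arrow $U\to W$ contributes only to the right, so the inequality is strict. This contradicts the choice of $\mathcal A$ and proves Claim~\ref{claim:Zero}.

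Let $\mathcal C$ be the set of corners $\{U,V\}\in\mathcal N$ with the following property: there is a directed path from $U$ to every cosector $V'\neq V$ of the hyperplane of $V$, and likewise with $U$ and $V$ exchanged. This set contains $\mathcal C_0$, and concatenating paths shows that it is closed.

Suppose that $\{U,V\}\in\mathcal C$ contains $f$. Let $V'$ be the cosector missing $f$ of the hyperplane of $V$. There is a directed path from $U\in\mathcal A_0$ to $V'\notin\mathcal A_0$. By Claim~\ref{claim:Zero}, either $U\notin\mathcal A$ or $V'\in\mathcal A$. So $\mathcal F$ controls $\mathcal C$ at $f$, and Proposition~\ref{prop:Delete} applies.
\end{proof}

\subsection{Finitely generated pairs}

The following connectivity argument is the usual one for almost invariant sets; see \cite{SS00,NSSS}.

\begin{prop}\label{prop:FG}
If $G$ and $H$ are finitely generated, then $X(\mathcal N)$ is a model.
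\end{prop}

\begin{proof}
In a Cayley graph of $G$, take $r$ so large that $H^{+r}$ is connected and contains every edge whose endpoints have different colours. For $K=gJ$, set $B_K:=gH^{+r}$. Only finitely many $B_K$ contain $1$, so there are finitely many $G$-orbits of pairs $K,L$ with $B_K\cap B_L\neq\emptyset$.

Assume that $B_K\cap B_L=\emptyset$. Since $B_L$ is connected, it is disjoint from $[U]$ for some cosector $U$ of $K$. Likewise, $B_K$ is disjoint from $[V]$ for some cosector $V$ of $L$. The set $[U]\cap[V]$ misses $B_K\cup B_L$, while any edge leaving it would lie in $B_K$ or $B_L$. So it is empty. If $K,L$ are nested, $\{U,V\}$ is therefore their shallow corner, and it does not contain $f$.

By Lemma~\ref{lem:FiniteOrbit}, only finitely many corners of $\mathcal N$ contain $f$. We conclude by Proposition~\ref{prop:Delete}.
\end{proof}

\subsection{Pairs without cusps}

Fix a finite symmetric set $T\subset G$. For subsets $A,B$ of a right $G$-set, let
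$$b(A,B):=\#\{(x,t)\in A\times T\mid xt\in B\}\quad\text{and}\quad\partial(A):=b(A,A^c).$$
The function $b$ is symmetric.

\begin{definition}
A set $A$ is \emph{taut} if $b(F,A\setminus F)>b(F,A^c)$ for every non-empty finite $F\subset A$.
\end{definition}

When $\partial(A)$ is finite, this inequality says that $\partial(A\setminus F)>\partial(A)$.

\begin{lemma}\label{lem:Exchange}
Two taut sets with finite intersection are disjoint.
\end{lemma}

\begin{proof}
If $A,B$ are taut and $Z:=A\cap B$ is finite and non-empty, then
$$b(Z,A\setminus Z)>b(Z,A^c)\geq b(Z,B\setminus Z)>b(Z,B^c)\geq b(Z,A\setminus Z),$$
which is absurd.
\end{proof}

\begin{lemma}\label{lem:Coarea}
Let $\pi\colon\Omega'\to\Omega$ be an equivariant map of right $G$-sets. Let $A\subset\Omega$, let $A':=\pi^{-1}(A)$, and let $Z\subset A'$ be finite. For $k\geq1$, let $F_k$ be the set of points with at least $k$ preimages in $Z$. Then
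$$\sum_k b(F_k,A\setminus F_k)\leq b(Z,A'\setminus Z)\quad\text{and}\quad\sum_k b(F_k,\Omega\setminus A)=b(Z,\Omega'\setminus A').$$
In particular, if $A$ is taut then so is $A'$.
\end{lemma}

\begin{proof}
Set $\zeta(x):=|Z\cap\pi^{-1}(x)|$ and fix $(x,t)\in A\times T$. Multiplication by $t$ is a bijection from $\pi^{-1}(x)$ to $\pi^{-1}(xt)$. If $xt\in A$, the pair $(x,t)$ contributes $\max(\zeta(x)-\zeta(xt),0)$ to the first sum, and $t$ sends at least that many points of $Z\cap\pi^{-1}(x)$ into $A'\setminus Z$. If $xt\notin A$, the pair contributes $\zeta(x)$ to the second sum, and $t$ sends all of $Z\cap\pi^{-1}(x)$ outside $A'$. Summing over $(x,t)$ gives both formulas.
\end{proof}

\begin{thm}\label{thm:NoCusp}
If $(G,H)$ has no cusp, then $X(\mathcal N)$ is a model.
\end{thm}

\begin{proof}
Choose $T$ such that $\partial$ is unbounded on every strictly increasing sequence of finite subsets of $H\backslash G$. This property survives if $T$ is enlarged. It implies that $\langle T\rangle$ has only finitely many finite orbits in the infinite set $H\backslash G$. Add to $T$ finitely many elements, and their inverses, that join each of these orbits to an infinite one. Now $\partial(F)\geq1$ for every non-empty finite $F\subset H\backslash G$.

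\begin{claim}\label{claim:Covers}
For every $H'\leq H$, the function $\partial$ is positive on non-empty finite subsets of $H'\backslash G$, and unbounded on strictly increasing sequences of such subsets.
\end{claim}

Apply Lemma~\ref{lem:Coarea} to $\pi\colon H'\backslash G\to H\backslash G$ with $A=H\backslash G$. For finite $Z$, it gives $\sum_k\partial(F_k)\leq\partial(Z)$. Hence $\partial(\pi(Z))\leq\partial(Z)$, and at most $\partial(Z)$ of the sets $F_k$ are non-empty. In particular
$$|Z|=\sum_k|F_k|\leq\partial(Z)\cdot|\pi(Z)|,$$
which gives positivity. If $\partial$ is bounded on an increasing sequence $(Z_n)$, then $\pi(Z_n)$ is eventually constant, so $|Z_n|$ is bounded. This proves Claim~\ref{claim:Covers}.

Let $\Sigma_0$ be a set of representatives of the $H$-orbits in $\Sigma$. For $\sigma\in\Sigma_0$, the cosector $U_\sigma:=S_\sigma^c$ has stabiliser $H_\sigma$. Let $A_\sigma$ be the image of $[U_\sigma]$ in $H_\sigma\backslash G$. Its complement is $H_\sigma\backslash f^{-1}(\sigma)$, which projects bijectively onto $H\backslash f^{-1}(H\sigma)$. Therefore
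\begin{equation}\label{eq:Sum}
\sum_{\sigma\in\Sigma_0}\partial(A_\sigma)=\#\{(Hx,t)\in (H\backslash G)\times T\mid f(xt)\neq f(x)\}<\infty.
\end{equation}

\begin{claim}\label{claim:Shrink}
Each $A_\sigma$ has a cofinite taut subset $A_\sigma^\circ$, and we can take $A_\sigma^\circ=A_\sigma$ for all but finitely many $\sigma\in\Sigma_0$.
\end{claim}

Start with $A^0:=A_\sigma$. If $A^n$ is not taut, remove a non-empty finite subset from it to obtain $A^{n+1}$ with $\partial(A^{n+1})\leq\partial(A^n)$. The finite sets $A^0\setminus A^n$ increase strictly, and
$$\partial(A^0\setminus A^n)\leq\partial(A^0)+\partial(A^n)\leq2\partial(A^0).$$
By Claim~\ref{claim:Covers}, the process stops. If $\partial(A_\sigma)=0$, the same claim shows that it stops at once. By (\ref{eq:Sum}), this is the case for all but finitely many $\sigma$. Claim~\ref{claim:Shrink} follows.

Let $U_\sigma^\circ\subset[U_\sigma]$ be the preimage of $A_\sigma^\circ$ in $G$. Every cosector has the form $U=gU_\sigma$, with $\sigma\in\Sigma_0$ and $gH_\sigma$ uniquely determined. Set $U^\circ:=gU_\sigma^\circ\subset[U]$. This set is $\stab(U)$-invariant, and its image in $\stab(U)\backslash G$ is taut.

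By Claim~\ref{claim:Shrink}, the union $E$ of the sets $[U]\setminus U^\circ$, over all the cosectors $U$ of $J$, is $H$-finite. So $\mathcal F:=\{g^{-1}J\mid g\in E\}$ is finite. If $U\ni f$ is a cosector of a hyperplane $g^{-1}J\notin\mathcal F$, then $g\in[gU]\setminus E\subset(gU)^\circ$, that is, $1\in U^\circ$.

\begin{claim}\label{claim:Disjoint}
If $\{U,V\}\in\mathcal N$, then $U^\circ\cap V^\circ=\emptyset$.
\end{claim}

Let $K,L$ be the two hyperplanes and $P:=\stab(K)\cap\stab(L)$. The group $P$ preserves the unique shallow corner of $K,L$, so it stabilises both $U$ and $V$. By Lemma~\ref{lem:Coarea}, the images of $U^\circ$ and $V^\circ$ in $P\backslash G$ are taut. A right coset of $\stab(K)$ meets a right coset of $\stab(L)$ in at most one right coset of $P$. So Lemma~\ref{lem:Sym} shows that these images have finite intersection. They are disjoint by Lemma~\ref{lem:Exchange}, which proves Claim~\ref{claim:Disjoint}.

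A corner $\{U,V\}\in\mathcal N$ containing $f$ with no hyperplane in $\mathcal F$ would satisfy $1\in U^\circ\cap V^\circ$. So $\mathcal F$ controls $\mathcal N$ at $f$, and Proposition~\ref{prop:Delete} applies.
\end{proof}

\section{Proofs of the main theorems and their consequences}\label{s:Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:Class}]
Item (b) is Proposition~\ref{prop:Models}. Equivalent colourings give isomorphic actions, and (\ref{eq:Ham}) recovers the class of $f$ from $\Ham(f)$ and $J$. If a model of $f$ is a Hamming graph, its hyperplanes are pairwise transverse. It then avoids no corner, so it equals $\Ham(f)$ by Lemma~\ref{lem:Determined}. This proves (a). Item (c) follows from Proposition~\ref{prop:Coends} and the discussion preceding it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Tight}]
If two hyperplanes are not transverse in some model, that model avoids one of their corners. This corner is shallow, so they do not cross. The rest of (a) is Proposition~\ref{prop:Finite}. Item (b) follows from Proposition~\ref{prop:FG} and Theorem~\ref{thm:NoCusp}.

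Assume that $|\Sigma|\geq3$. By Lemma~\ref{lem:Closed}, no two hyperplanes are parallel. So a tight model avoids all shallow corners, and two of its hyperplanes are transverse exactly when they cross. In particular, it avoids the corners avoided by any model $Y$, so it lies in $Y$ by Lemma~\ref{lem:Determined}. Conversely, a model contained in every model is tight by (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Assume (i), and let $f$ be given by Proposition~\ref{prop:Equivariant}. By Proposition~\ref{prop:Models}, every model of $f$ is $H$-monohyp of type $(p,q)$. The model $\Ham(f)$ gives (iv), and Theorem~\ref{thm:Tight}(b) gives (v) under the additional assumption.

Each of (iv) and (v) implies (iii). Item (iii) implies (ii), because an unbounded graph has infinitely many hyperplanes. Finally, assume (ii). By Proposition~\ref{prop:Deep}, the colouring $f_o\colon G\to\Sigma$ is deep and almost invariant, so $\tilde e(G,H)\geq q$. Composing it with $\Sigma\to H\backslash\Sigma$ shows that $e(G,H)\geq p$.
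\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Main}]
Assume that $n:=\tilde e(G,H)\geq 2$ is finite. By Proposition~\ref{prop:Equivariant}, some admissible $f\colon G\to\Sigma$ has at least $n$ colours and at least $e(G,H)$ orbits of colours. By Definition~\ref{def:Ends}, both bounds are equalities. Let $f'\colon G\to\Sigma'$ be another admissible colouring with $n$ colours. The colouring $(f,f')$ is almost invariant, so at most $n$ elements of $\Sigma\times\Sigma'$ have an $H$-infinite fibre. They form an $H$-invariant set projecting onto both factors, hence the graph of an equivariant bijection. So $f$ and $f'$ are equivalent. Items (a) and (b) now follow from Theorems~\ref{thm:Class} and~\ref{thm:Tight}.

For (c), take an admissible $f$, a colour $\sigma$, and $A:=f^{-1}(\sigma)$. Two elements of $A$ in the same right coset of $H$ lie in the same right coset of $H_\sigma$. So $\{x\in A\mid xg\notin A\}$ is $H_\sigma$-finite for every $g$. The set $\{x\notin A\mid xg\in A\}$ is a right translate of a set of this form. Both $A$ and $A^c$ are $H_\sigma$-invariant and $H_\sigma$-infinite, so $e(G,H_\sigma)\geq2$.

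For (d), we may replace the action by a tight model with the same sectors. No two hyperplanes are then transverse. By Theorem~\ref{thm:Facts}(3), each hyperplane is the edge set of a single clique and separates its vertices. So the incidence graph between vertices and cliques is a tree, whose edges correspond equivariantly to the sectors. Given a sector $S$, collapse the edges outside the orbit of $S$. This gives a splitting over $\stab(S)$. If it were trivial, the collapsed tree would be a star, and one side of the edge $S$ would be a single vertex with stabiliser $\stab(S)$. One of $[S]$ and $[S^c]$ would then lie in a single right coset of $\stab(S)$, although the colouring is deep.
\end{proof}

\section{Sharpness}\label{s:Examples}

\begin{prop}\label{prop:Uncountable}
There is a pair $(G,H)$ which has a deep almost invariant colouring with uncountably many colours, but such that $J$ delimits countably many sectors in every $H$-monohyp action.
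\end{prop}

\begin{proof}
Let $V$ be an uncountable abelian group and $H:=\bigoplus_{n\geq0}V$. Let $Q$ be the union of a strictly increasing sequence of finite abelian groups $Q_n$, and set $G:=H\times Q$. Colour $((v_n),y)$ by $v_{n(y)}$, where $n(y)$ is the least $n$ with $y\in Q_n$. This colouring is deep. Right multiplication by a given element preserves it outside $H\times Q_N$ for some $N$, so it is almost invariant.

Now let $f$ be admissible and $h\in H$. Outside an $H$-finite set, $hf(x)=f(hx)=f(xh)=f(x)$. So $H$ fixes every colour, and $f$ factors through the countable group $Q$. We conclude by Theorem~\ref{thm:Class}.
\end{proof}

The first example in the next proposition is inspired by Guirardel's example of incompatible splittings with intersection number zero; see \cite{Las}.

\begin{prop}\label{prop:NoTight}
There are admissible colourings with three colours whose hyperplanes are pairwise nested but which have no tight model. One can take $G$ finitely generated, or $H$ trivial.
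\end{prop}

\begin{proof}
In both examples the colours are $0,1,\ast$. We write $U$ for the cosector $S_\ast^c$, so that $W:=[U]$ is the set of elements coloured $0$ or $1$. There are no parallel hyperplanes. So it suffices to show that $J$ and $gJ$ have a shallow corner for every $g\notin H$, and that every vertex of $\Ham(f)$ is contained in a shallow corner.

\underline{First example.} Let $D$ be the infinite dihedral group of the maps $n\mapsto n+2k$ and $n\mapsto 2k+1-n$. It acts simply transitively on $\mathbb Z$. Let $G:=\big(\bigoplus_{\mathbb Z}\mathbb Z/2\big)\rtimes D$, with product $(\mu,c)(\lambda,d)=(\mu+c\lambda,cd)$. This group is finitely generated. Let $H$ consist of the elements $(\mu,1)$ with $\mu$ supported in $[0,\infty)$, and set
$$W:=\{(\lambda,d)\mid d(0)>0,\ \mathrm{supp}(\lambda)\subset[0,\infty)\}=\bigsqcup_{d(0)>0}Hd.$$
Colour $(\lambda,d)\in W$ by $\lambda(0)$, and all other elements by $\ast$. This colouring $f$ is deep. It is equivariant if $(\mu,1)\in H$ fixes $\ast$ and adds $\mu(0)$ to the other colours.

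Fix $g=(\mu,c)$. For $x=(\lambda,d)\in W$, the point $dc(0)$ and the support of $d\mu$ lie within bounded distance of $d(0)$. So $f(xg)=f(x)$ once $d(0)$ is large. Applying this to $g$ and $g^{-1}$ shows that $f$ is almost invariant.

Assume that $g\notin H$. If $c$ is a reflection, every $(\lambda,d)\in gW$ satisfies $d(0)<c(0)$. So $W\cap gW$ is $H$-finite and $\{U,gU\}$ is shallow. If $c$ is the translation by $n$, we may replace $g$ by $g^{-1}$ and assume that $n\geq0$. Then
$$gW=\{(\lambda,d)\mid d(0)>n,\ \lambda=\mu\text{ on }(-\infty,n)\}.$$
The colouring is constant on this set; for $n=0$ we use here that $g\notin H$. If $\sigma$ is its value, then $\{S_\sigma^c,gU\}$ is shallow.

Finally, let $u$ be a vertex of $\Ham(f)$. It agrees with $f$ on all but finitely many cosets. So there are a translation $d$ and a reflection $d'$ in $D$ with $u(d)\neq\ast$ and $u(d')\neq\ast$. By (\ref{eq:Ham}), the corner $\{d^{-1}U,d'^{-1}U\}$ contains $u$. It is shallow because $dd'^{-1}$ is a reflection.

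\underline{Second example.} Let $G$ be the increasing union of the symmetric groups $G_n$ of $\{1,\ldots,2^n\}$ for $n\geq1$, and let $H$ be trivial. Let $x_n\in G_{n+1}$ exchange the two halves of $\{1,\ldots,2^{n+1}\}$. Colour $x_nG_n\subset G_{n+1}\setminus G_n$ by the parity of $n$, and all other elements by $\ast$. Each colour is used infinitely often, and right multiplication by $G_m$ preserves the colouring outside $G_m$. So the colouring is admissible.

Let $1\neq g\in G_m$ and $n\geq m$. Left multiplication by $g$ preserves $G_{n+1}\setminus G_n$. It moves the coset $x_nG_n$, because $G_n\cap x_nG_nx_n^{-1}=\{1\}$. Hence $W\cap gW\subset G_m$, and $\{U,gU\}$ is shallow. Any vertex $u$ of $\Ham(f)$ satisfies $u(y)\neq\ast$ and $u(z)\neq\ast$ for some $y\neq z$. It is then contained in the shallow corner $\{y^{-1}U,z^{-1}U\}$.
\end{proof}

In the presence of a cusp, Proposition~\ref{prop:Delete} still gives an exact criterion for the existence of a tight model. We do not know whether it always holds in the setting of Corollary~\ref{cor:Main}(a).

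\begin{question}
If $\tilde e(G,H)$ is finite, does every admissible colouring have a tight model?
\end{question}

\end{document}
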